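\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\Str}{\mathbf{Str}\,}
\newcommand{\Tr}{\mathbf{Tr}\,}
\newcommand{\step}[1]{\par\medskip\textbf{#1:}\par\nobreak\smallskip}

\title{Rough metrics and the local index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the optimal Sobolev and H\"older exponents in the local
Atiyah-Singer index theorem for twisted Dirac operators in even dimension
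$d\ge 4$. The supertrace of the heat kernel converges in $L^1$ for
continuous metrics of class $W^{2,d/2}$, and in the sense of
distributions for metrics of class $C^{1,s}$, $s>1-\frac{2}{d}$. In both
cases the twisting connection needs one derivative less than the metric.
We show that neither range of exponents can be enlarged.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how much regularity the local index theorem
requires. Let $\M$ be a compact spin manifold of even dimension $d$ with
metric $g$, let $\D$ be the Dirac operator twisted by a Hermitian bundle
with a unitary connection $A$, and let $p_t$ be the kernel of
$e^{-\frac12 t\D^2}$. For smooth $g$ and $A$, with curvatures $\Omega$
and $F$, the theorem states that, uniformly on $\M$,
\begin{equation}\label{smooth}
\lim_{t\to0}\Str p_t(x,x)\,dx=\left(\frac{1}{2i\pi}\right)^{\frac d2}
\left[\det\left(\frac{\Omega}{2\sinh\frac12\Omega}\right)^{\frac12}
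\Tr e^{-F}\right]_d .
\end{equation}
It goes back to Patodi \cite{Pat}, Gilkey \cite{Gi} and
Atiyah-Bott-Patodi \cite{ABP}. Other proofs are due to Bismut \cite{Bi}
and Getzler \cite{Get}, and we refer to Chapter 4 of \cite{BGV} for the
statement in this form. Our starting point is the paper \cite{Bau} of
Baudoin, whose main theorem is the untwisted case of (\ref{smooth}),
obtained from Brownian Chen series.

For non smooth data, the closest earlier work is that of Br\"uning
\cite{Br}. He proved a local index theorem for $C^{1,1}$ structures and
suggested that this is close to the minimal requirement. We know of no
version of (\ref{smooth}) below this regularity. Global statements need
less: see Teleman \cite{Te} for the signature operator on Lipschitz
manifolds, Cecchini-Hanke-Schick \cite{CHS} for the Dirac operator of a
$W^{1,q}$ metric, $q>d$, and Uhlenbeck \cite{Uh} for the Chern numbers of
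Sobolev connections. For the signature operator there are also almost
local formulas at a fixed positive scale \cite{CST}, \cite{MW}.

\medskip

We will see that (\ref{smooth}) needs neither bounded curvature nor, in
its weak form, a curvature which is a function. For $d\ge4$ we prove the
following.
\begin{enumerate}
\item If $g\in C^0\cap W^{2,p}$ and $A\in W^{1,p}$ with
$\frac d2\le p<\infty$, then (\ref{smooth}) holds in $L^{2p/d}$. If
$p>\frac d2$, it also holds almost everywhere (Theorem \ref{strong}).
\item If $g\in C^{1,s}$ and $A\in C^{0,s}$ with $1-\frac2d<s\le1$, then
the right hand side of (\ref{smooth}) is canonically defined as a
distribution, and (\ref{smooth}) holds against $C^1$ test functions with
an error $O(t^{\frac12-\frac d4(1-s)})$. In the Sobolev scale
$W^{s,d/2}$, the endpoint $s=1-\frac2d$ is reached (Theorem \ref{weak}).
\item On every $\M$, the supertrace is generically unbounded in $L^1$
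when $p<\frac d2$, and generically unbounded as a distribution in the
H\"older class with $s=1-\frac2d$. If $4$ divides $d$, this already
happens for the untwisted operator (Theorem \ref{sharp}).
\end{enumerate}
In dimension four, for instance, the two thresholds for the metric are
$W^{2,2}$ and $C^{1,1/2}$.

\medskip

Let us describe the method. In \cite{Bau}, the supertrace cancels every
product of fewer than $\frac d2$ terms of a random Lie series. These
terms are iterated brackets, which no longer exist for rough data. We
keep the count, but expand in the amplitude of a perturbation of the flat
structure. A superposition of fewer than $\frac d2$ plane waves of rank
one always splits off a line, so its supertrace is zero. This is
Gilkey's vanishing argument \cite{Gi}, applied to the kernel itself and
not to its asymptotic coefficients. Together with $L^p$ resolvent
estimates, it bounds the supertrace on a ball of radius $\sqrt t$ by the
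power $\frac d2$ of the oscillation of the connection forms. We then
replace the data by smooth data, one ball at a time. By the McKean-Singer
formula each replacement changes the supertrace by a form with zero
integral, which gains a factor $\sqrt t$ against a test function. The
smooth theorem (\ref{smooth}) is an input of the proof: it identifies the
limit.

The exponent $1-\frac2d$ is the one found by Brezis-Nguyen \cite{BN} for
distributional Jacobians of order $\frac d2$ (see Baer-Jerison \cite{BJ}
for Hessians), and our counterexamples, like theirs, add up oscillations
at lacunary frequencies. The comparison with data mollified at the scale
of observation is familiar from Constantin-E-Titi \cite{CET}.

\medskip

Section 2 collects the facts on Dirac operators with rough coefficients
that we need. Section 3 contains the estimates of the supertrace. The
local index theorems are deduced in Section 4, and Section 5 shows that
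their exponents are optimal.

\section{Dirac operators with rough coefficients}

The arguments of this section are standard (compare \cite{CHS}). We give
them because we work at a critical exponent.

Throughout, $d=2n\ge4$, $\M$ is a smooth closed connected spin manifold
of dimension $d$, and $\mathcal E$ is a smooth Hermitian bundle of rank
$m\ge1$. We fix a smooth metric $g_0$ and a smooth unitary connection
$\nabla^0$. A \emph{pair} $G=(g,A)$ consists of a continuous Riemannian
metric $g$ and a unitary connection $\nabla^0+A$ on $\mathcal E$. It is
\emph{admissible} if
\[
\|g\|_{C^0}+\|g\|_{W^{1,d}}+\|A\|_{L^d}<\infty .
\]
With this norm the admissible pairs form a convex open subset of a Banach
space, in which smooth pairs are dense. For $d<q<\infty$, the pair is
\emph{$q$-regular} if $g\in W^{1,q}$ and $A\in L^q$.

A \emph{chart} is a smooth oriented coordinate system on a ball, together
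with a smooth unitary trivialization of $\mathcal E$. In a chart we write
$g=\Id+h$, we denote by $a$ the connection form of $\mathcal E$, and we
set
\[
u=(h,a),\qquad \omega=(\partial h,a).
\]
Balls in charts are Euclidean, $B_r=B(0,r)$, and $\langle w\rangle_B$ is
the mean of $w$ over $B$.

Let $\gamma(\xi)$, $\xi\in\R^d$, be the Clifford multiplication on the
spinor module, with $\gamma(\xi)^2=-|\xi|^2$, and let $\Gamma$ be the
chirality operator. For any orthonormal basis $(\xi_i)$ of $\R^d$, put
$\gamma_i=\gamma(\xi_i)$ and $e_i=g^{-1/2}\xi_i$. In the frame $(e_i)$,
the Dirac operator acting on half-densities is
\begin{equation}\label{dirac}
\D_u=(\det g)^{\frac14}\sum_i\gamma_i\Big(e_i+\frac14\sum_{j,k}
g(\nabla_{e_i}e_j,e_k)\gamma_j\gamma_k+a(e_i)\Big)(\det g)^{-\frac14}.
\end{equation}
It therefore has the form
\begin{equation}\label{structure}
\D_u=\D_0+\sum_l P_l(h)\partial_l+Q(h)\omega ,
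\end{equation}
where $P_l$ and $Q$ are smooth functions of the matrix $h$, $P_l(0)=0$,
and $Q(h)$ is linear. The dilation $x=ry$ transforms $r\D_u$ into
$\D_{u^r}$, where
\[
u^r(y)=(h(ry),r\,a(ry)).
\]

We identify the spin bundles of $g$ and $g_0$ as in \cite{BG}. The
operators (\ref{dirac}) then define a symmetric operator
$\D_G:W^{1,2}\to L^2$ on a fixed bundle, which depends continuously on
the admissible pair $G$ and anticommutes with $\Gamma$. The changes of
frames involved are unitary and are smooth functions of $(x,g(x))$. They
preserve $W^{1,p}$ for $p<d$, and for $p\le q$ if $G$ is $q$-regular. For
a Lipschitz function $\phi$, $[\D_G,\phi]$ is the Clifford multiplication
$\mathbf c(d\phi)$.

Our local model is the operator (\ref{dirac}) on the torus
$\T=\R^d/(20\mathbb Z)^d$. For $u$ defined on $\T$ we put
\[
\|u\|_X=\|h\|_{C^0}+\|\omega\|_{L^d},\qquad
\|u\|_b=\|h\|_{L^b}+\|\omega\|_{L^b},
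\]
and we call $X$ the Banach space defined by the first norm. We fix a
smooth cutoff $\chi$ with values in $[0,1]$, equal to $1$ on $B_6$ and
supported in $B_7$. If $u$ is defined on $B_8$, then $\chi u$ is defined
on $\T$.

By Mikhlin's multiplier theorem, for $1<p<\infty$ and real $\beta$ with
$|\beta|\ge1$, the operator $\D_0+i\beta:W^{1,p}(\T)\to L^p(\T)$ is
invertible, and the estimate
\begin{equation}\label{elliptic}
\|(\D_u+i\beta)^{-1}\|_{L^p\to W^{1,p}}
+|\beta|\,\|(\D_u+i\beta)^{-1}\|_{L^p\to L^p}\le C
\end{equation}
holds for $u=0$. By (\ref{structure}) and the inequalities of H\"older
and Sobolev, when $|h|\le\frac12$ the norm of $\D_u-\D_0:W^{1,p}\to L^p$
is at most $C\|u\|_X$ if $p<d$, and at most $C\|u\|_q$ if $p\le q$ and
$q>d$. A Neumann series then gives (\ref{elliptic}) in two cases: for $p$
in a compact subinterval of $(1,d)$ and $\|u\|_X$ small, and for
$2\le p\le q$ and $\|u\|_q$ small.

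\begin{proposition}\label{selfadjoint}
If $G$ is admissible, $\D_G$ is self-adjoint with domain $W^{1,2}$. For a
Schwartz function $f$, the operator $f(\D_G)$ is of trace class and
depends continuously on $G$ in trace norm. This norm is at most
\begin{equation}\label{weight}
C\sup_\lambda\,(1+|\lambda|)^{d+2}|f(\lambda)|,
\end{equation}
with $C$ locally uniform in $G$. If $G$ is $q$-regular, $f(\D_G)$ has a
continuous kernel, which also admits a bound of the form (\ref{weight}).
\end{proposition}

\begin{proof}
Around each point take a chart with $h(0)=0$. Then $\|\chi u^r\|_X\to0$
as $r\to0$, and $\|\chi u^r\|_q\to0$ if $G$ is $q$-regular. So $\M$ is
covered by finitely many open sets $\mathcal O_j$ on which $\D_G$ agrees
with a constant multiple $\D_j$ of a model operator satisfying
(\ref{elliptic}). Let $(\chi_j)$ be a subordinate partition of unity, and
let $\chi_j'\in C_c^\infty(\mathcal O_j)$ be equal to $1$ on the support
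of $\chi_j$. On $L^p$,
\[
(\D_G+i\beta)\sum_j\chi_j'(\D_j+i\beta)^{-1}\chi_j=\Id+O(|\beta|^{-1}).
\]
Hence $\D_G+i\beta:W^{1,p}\to L^p$ has a bounded right inverse for large
$|\beta|$. The case $p=2$ gives the self-adjointness. The embedding
$W^{1,2}\subset L^2$ is in the Schatten class of order $d+1$, so
$(\D_G+i\beta)^{-d-1}$ is of trace class and is continuous in $G$. The
assertions on the trace norm follow.

Let now $G$ be $q$-regular. Using successively
$p=\frac dn,\frac d{n-1},\dots,d,q$, we see that $(\D_G+i\beta)^{-n-1}$
maps $L^2$ to $W^{1,q}$, a space of H\"older sections. If $\kappa_x$ is
this operator followed by the evaluation at $x$, the kernel of $f(\D_G)$
is
\begin{equation}\label{kernel}
\kappa_x\,(\D_G^2+\beta^2)^{n+1}f(\D_G)\,\kappa_y^* ,
\end{equation}
which is continuous and bounded as stated.
\end{proof}

We write $\Str T=\Tr(\Gamma T)$. For $r>0$, let $\sigma_{f,r}(G)$ be the
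integrable $d$-form such that, for all bounded measurable $\phi$,
\[
\int_\M\phi\,\sigma_{f,r}(G)=\Str\big(\phi f(r\D_G)\big).
\]
In terms of an orthonormal basis of eigensections, it is
$\sum_j f(r\lambda_j)\langle\Gamma\psi_j(x),\psi_j(x)\rangle$. For
$q$-regular $G$ it is the supertrace of the continuous kernel on the
diagonal. For $f(\lambda)=e^{-\lambda^2/2}$ and $r=\sqrt t$ we denote it
by
\[
S_t(G)=\Str p_t(x,x)\,dx .
\]
Since $\Gamma$ exchanges the eigenspaces of $\lambda$ and $-\lambda$, we
have the McKean-Singer formula \cite{MS}
\begin{equation}\label{mckean}
\int_\M\sigma_{f,r}(G)=f(0)\,\mathbf{ind}(\D_G).
\end{equation}
The index does not depend on $G$, because the chiral part of $\D_G$ is a
continuous family of Fredholm operators over a convex set.

A \emph{test element} is a multiplication operator
$\Phi=\phi+\mathbf c(\alpha)$, where the function $\phi$ and the one-form
$\alpha$ are bounded and measurable. We put
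$\|\Phi\|=\sup(|\phi|+|\alpha|_g)$. A Schwartz function is
\emph{band-limited} if its Fourier transform is supported in $[-1,1]$. We
denote by $N(f)$ a continuous seminorm on the Schwartz space which, like
the constant $C$, may change at each occurrence. The next two
propositions follow the method of Cheeger-Gromov-Taylor \cite{CGT}.

\begin{proposition}\label{locality}
Let $f$ be band-limited. If two admissible pairs, possibly on different
manifolds, coincide on an open set containing the closed $r$-neighborhood
of the support of a test element $\Phi$, then they give the same value to
$\Str(\Phi f(r\D))$.
\end{proposition}

\begin{proof}
Let $\psi\in W^{1,2}$, let $\eta$ be the $g$-distance to its support, and
let $\psi_\tau=e^{i\tau\D}\psi$. Since $|d\eta|_g\le1$, for every $b>0$,
\[
\Big|\frac{d}{d\tau}\|e^{b\eta}\psi_\tau\|^2_{L^2}\Big|
\le2b\,\|e^{b\eta}\psi_\tau\|_{L^2}^2 .
\]
Integrating and letting $b\to\infty$, we find that $\psi_\tau$ is
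supported in $\{\eta\le|\tau|\}$. If $\psi$ is supported close enough to
the support of $\Phi$, then for $|\tau|\le r$ the section $\psi_\tau$
solves the evolution equation of both pairs, and is thus the same for
both. By Fourier inversion, so is $f(r\D)\psi$. By density,
$f(r\D)\Gamma\Phi$ is the same for both pairs, and we take its trace.
\end{proof}

In particular, if $|h|\le\frac12$ on a ball $B_{8r}$ of a chart, the
supertraces of $f(r\D_G)$ over $B_{4r}$ are, after dilation, those of
$f(\D_{\chi u^r})$ over $B_4\subset\T$.

\begin{proposition}\label{dyadic}
For every Schwartz function $f$ there are band-limited functions $f_j$,
$j\ge0$, with $N(f_j)=O(2^{-jK})$ for every seminorm $N$ and every $K$,
such that for $0<r\le1$,
\[
f(r\D_G)=\sum_{2^j\le r^{-1/2}}f_j(2^jr\D_G)+T_r .
\]
The trace norm of $T_r$ is $O(r^K)$ for every $K$, locally uniformly in
the admissible pair $G$. If $G$ is $q$-regular, the kernel of $T_r$ is
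$O(r^K)$ uniformly on $\M\times\M$.
\end{proposition}

\begin{proof}
Take $\vartheta\in C_c^\infty(-1,1)$ equal to $1$ on
$[-\frac12,\frac12]$. Define $\hat f_0=\vartheta\hat f$ and
$\hat f_j(\tau)=2^j\hat f(2^j\tau)(\vartheta(\tau)-\vartheta(2\tau))$ for
$j\ge1$. Then $f(\lambda)=\sum_jf_j(2^j\lambda)$, and the seminorms decay
as stated because $\hat f_j$ is supported in $\frac14\le|\tau|\le1$ for
$j\ge1$. For the function $f_j(2^jr\,\cdot)$, the quantity (\ref{weight})
is at most $r^{-d-2}N(f_j)$. We sum over $2^j>r^{-1/2}$.
\end{proof}

\section{Approximation of the supertrace of the heat kernel}

We first show that, on the model, the supertrace vanishes to order $n$ at
the flat structure. The smallness is required in $X$, but the estimate is
in the weaker norm $\|\cdot\|_n$. This is what will give the critical
exponents.

\begin{theorem}\label{model}
Let $f$ be band-limited.
\begin{enumerate}
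\item Let $\Phi=\phi_0+\sum_i\phi_i\gamma_i$, where the $\phi_i$ are
measurable functions on $\T$ bounded by $1$, and let
$Z(u)=\Str(\Phi f(\D_u))$. Then $Z(0)=0$, and for
$\|u\|_X,\|u'\|_X<\varepsilon_0$,
\[
|Z(u)-Z(u')|\le N(f)\,\|u-u'\|_n\big(\|u\|_n+\|u'\|_n\big)^{n-1}.
\]
\item Let $d<q<\infty$, and let $Z(u)$ be the supertrace of the kernel of
$f(\D_u)$ at $(0,0)$. The same conclusions hold with $\|\cdot\|_q$ in
place of both $\|\cdot\|_X$ and $\|\cdot\|_n$.
\end{enumerate}
Here $\varepsilon_0>0$ and $N$ depend only on $d$, $m$ and, in the second
part, on $q$.
\end{theorem}

\begin{proof}
We show in a first step that $Z$ is smooth, and in a second step that its
derivatives of order less than $n$ vanish at $0$. In the final step we
bound the derivative of order $n$.

\step{First step}

Put $R(z)=(\D_u-z)^{-1}$ and $R=R(-i)$. We use the Helffer-Sj\"ostrand
formula (see \cite{Zw}): a Schwartz function $\varphi$ has an extension
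$\tilde\varphi$ to $\mathbb C$, supported in $|\mathrm{Im}\,z|\le1$, such
that for every $K$,
\begin{equation}\label{HS}
\varphi(\D_u)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\varphi(z)R(z)\,d^2z,
\qquad
|\bar\partial\tilde\varphi(z)|\le N_K(\varphi)\,\Lambda(z)^{-K},
\end{equation}
where $\Lambda(z)=(1+|z|)/|\mathrm{Im}\,z|$. Let
\[
p_-=\frac{2d}{d+3},\qquad p_+=\frac{2d}{3},\qquad I=[p_-,p_+].
\]
Since $d\ge4$, we have $1<p_-<2<p_+<d$. Moreover
$\frac1{p_-}-\frac1{p_+}=\frac nd$. We choose $\varepsilon_0\le\frac12$
such that (\ref{elliptic}) holds for $p\in I$ and
$\|u\|_X<\varepsilon_0$. By the Sobolev inequality, $R^n$ maps $L^{p_-}$
to $L^{p_+}$, so that
\begin{equation}\label{smoothing}
\|R^n\|_{L^p\to L^{p'}}\le C,\qquad p,p'\in I .
\end{equation}
The resolvent identity gives
\[
R(z)=\sum_{j=0}^d(z+i)^jR^{j+1}+(z+i)^{d+1}R^{n+1}R(z)R^n .
\]
We estimate the last factor $R(z)$ on $L^2$ and obtain
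\begin{equation}\label{resolvent}
\|R(z)\|_{L^p\to W^{1,p}}\le C\Lambda(z)^{d+1},\qquad p\in I .
\end{equation}

By (\ref{structure}), $u\mapsto\D_u\in\mathcal L(W^{1,2},L^2)$ is smooth
on our ball of $X$, with bounded derivatives. Thus
$u\mapsto R(z)\in\mathcal L(L^2,W^{1,2})$ is smooth, with derivatives
bounded by powers of $\Lambda(z)$, and $u\mapsto R^{d+1}$ is smooth in
trace norm. By (\ref{HS}), $u\mapsto\varphi(\D_u)\in\mathcal L(L^2)$ is
smooth, with derivatives bounded by seminorms of $\varphi$. Writing
$f(\D_u)=R^{d+1}\varphi(\D_u)$, we see that the function $Z$ of the first
part is smooth.

In the second part, $u\mapsto R\in\mathcal L(L^p,W^{1,p})$ is smooth with
bounded derivatives for $2\le p\le q$, on a small ball for the norm
$\|\cdot\|_q$. Formula (\ref{kernel}) with $\beta=1$ shows that $Z$ is
smooth on this ball, and that its $n$-th derivative satisfies
\begin{equation}\label{nth-q}
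|Z^{(n)}(u)[u_1,\dots,u_n]|\le N(f)\prod_j\|u_j\|_q .
\end{equation}

\step{Second step}

We call \emph{plane wave} an element of $X$ of one of the forms
\[
\big(\cos(k\cdot y+c)\,v\otimes v,\,0\big),\qquad
\big(0,\,\cos(k\cdot y+c)\,Y\,v\cdot dy\big),
\]
where $k$ is a frequency of $\T$, $c\in\R$, $v\in\R^d$ and
$Y\in\mathfrak u(m)$. Plane waves span the trigonometric polynomials,
which are dense for $\|\cdot\|_X$ and for $\|\cdot\|_q$.

Let $u$ be a small linear combination of at most $n-1$ plane waves, and
let $\xi\in\R^d$. The vectors $k$ and $v$ of these waves, together with
$\xi$, are at most $d-1$ in number. So there is a unit vector $\nu$
orthogonal to all of them. We lift $u$ to $\R^d$, where $\D_u$ is the
Dirac operator of a smooth complete metric. By finite propagation speed,
this does not change the value $K_x$ of the kernel of $f(\D_u)$ at
$(x,x)$. Using in (\ref{dirac}) a basis which contains $\nu$, we get
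\[
\D_u=\D'+\gamma(\nu)\partial_\nu .
\]
Here $\D'$ has coefficients constant along $\nu$, and involves only
derivatives and Clifford multiplications in directions orthogonal to
$\nu$.

The unitary matrix $J=\Gamma\gamma(\nu)$ commutes with $\gamma(\zeta)$
for $\zeta\perp\nu$, and anticommutes with $\gamma(\nu)$ and with
$\Gamma$. Hence the composition of $J$ with the reflection of the
variable in the hyperplane $x+\nu^\perp$ commutes with $\D_u$. It follows
that $J$ commutes with $K_x$. Conjugating by $J$, we find
\[
\Tr(\Gamma K_x)=\Tr(\Gamma\gamma(\xi)K_x)=0 .
\]
Since $x$ and $\xi$ are arbitrary, $Z(u)=0$ in both parts of the theorem.
Differentiating with respect to the coefficients of the combination, we
get $Z^{(l)}(0)[u_1,\dots,u_l]=0$ for $l<n$ and all plane waves $u_j$. By
multilinearity and density, $Z^{(l)}(0)=0$ for $0\le l<n$. Taylor's
formula now reads
\begin{equation}\label{taylor}
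Z'(u)[u_1]=\int_0^1\frac{(1-\tau)^{n-2}}{(n-2)!}
Z^{(n)}(\tau u)[u,\dots,u,u_1]\,d\tau .
\end{equation}
We integrate $Z'$ along the segment from $u'$ to $u$ and use
(\ref{nth-q}). This proves the second part.

\step{Final step}

By (\ref{taylor}), the first part follows in the same way from the
estimate
\begin{equation}\label{nth-n}
|Z^{(n)}(u)[u_1,\dots,u_n]|\le N(f)\prod_j\|u_j\|_n,\qquad
\|u\|_X<\varepsilon_0,\quad u_j\in X,
\end{equation}
which we now prove. Let $V$ be the derivative of $\D_u$ in $k$ of these
directions, say $u_1,\dots,u_k$. By (\ref{structure}),
$V=\sum_{l=1}^d b_l\partial_l+b_0$, where
\[
|b_l|\le C\prod_{j\le k}|h_j|,\qquad
|b_0|\le C|\omega|\prod_{j\le k}|h_j|
+C\sum_{j\le k}|\omega_j|\prod_{i\le k,\,i\ne j}|h_i| .
\]
Since $d=2n$, we have $W^{1,n}\subset L^d$. So the norms of $b_l$ in
$L^{d/k}$ and of $b_0$ in $L^{d/(k+1)}$ are at most
$C\prod_{j\le k}\|u_j\|_n$. The inequalities of H\"older and Sobolev give
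\begin{equation}\label{vertex}
\|V\|_{W^{1,p}\to L^{p'}}\le C\prod_{j\le k}\|u_j\|_n,\qquad
p,p'\in I,\quad\frac1{p'}=\frac1p+\frac kd .
\end{equation}

Let $L=(n+1)(2d+2)$ and $\varphi(\lambda)=(\lambda+i)^Lf(\lambda)$, so
that
\[
Z(u)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\varphi(z)\,
\Tr\big(\Gamma\Phi R^LR(z)\big)\,d^2z .
\]
The $n$-th derivative of $R^LR(z)$ is a finite signed sum of words in
$R$, $R(z)$ and at most $n$ operators $V$, in which each direction $u_j$
is used exactly once. Each $V$ stands between two resolvents. There are
at least $L$ letters $R$, and they form at most $n+1$ blocks of
consecutive letters. Therefore each word can be written
$W_1R^{2d+2}W_2$. The operators $W_1R$ and $W_2$ are bounded on $L^2$,
and
\[
\Tr\big(\Gamma\Phi W_1R^{2d+2}W_2\big)
=\Tr\big(R^{d+1}\cdot R^n\,(W_2\Gamma\Phi W_1R)\,R^n\big).
\]
In $W_2\Gamma\Phi W_1R$, each $V$ has a resolvent immediately on its
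right. We apply (\ref{resolvent}) and (\ref{vertex}) from right to left,
starting with $p=p_+$. The total increase of $\frac1p$ is $\frac nd$, so
all the exponents stay in $I$ and, for some $K$ depending only on $d$,
\[
\|W_2\Gamma\Phi W_1R\|_{L^{p_+}\to L^{p_-}}
\le C\Lambda(z)^K\prod_j\|u_j\|_n .
\]
By (\ref{smoothing}), $R^n(W_2\Gamma\Phi W_1R)R^n$ satisfies the same
bound on $L^2$. The trace norm of $R^{d+1}$ is bounded, and (\ref{nth-n})
follows from (\ref{HS}).
\end{proof}

The supertrace does not depend on the chart. We use this to remove the
mean of $\omega$ from the estimate, up to a quadratic term.

\begin{theorem}\label{local}
There is $\varepsilon_1\in(0,\frac14)$, depending only on $d$ and $m$,
with the following property. Let $G$ be admissible, let $f$ be
band-limited, and let $B=B(x,10r)$ be a ball in a chart such that
\begin{equation}\label{small}
\|h\|_{C^0(B)}+\|\omega\|_{L^d(B)}\le\varepsilon_1 .
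\end{equation}
Put $\bar\omega=\langle\omega\rangle_B$. For every test element $\Phi$
vanishing outside $B(x,3r)$,
\begin{equation}\label{local-1}
|\Str(\Phi f(r\D_G))|\le N(f)\,\|\Phi\|\int_B
\big(r^{-n}|\omega-\bar\omega|^n+|\omega|^d\big).
\end{equation}
If moreover $G$ is $q$-regular and $r^{1-d/q}\|\omega\|_{L^q(B)}$ is
smaller than a constant depending on $d$, $m$ and $q$, then
\begin{equation}\label{local-2}
|\sigma_{f,r}(G)(x)|\le N(f)\Big(r^{-1}
\langle|\omega-\bar\omega|^q\rangle_B^{1/q}+|\bar\omega|^2\Big)^n .
\end{equation}
The seminorms $N$ depend only on $d$, $m$ and $q$.
\end{theorem}

\begin{proof}
The statement is invariant under dilations, so we take $x=0$ and $r=1$.
Then $|\bar\omega|\le C\varepsilon_1$. Let $\ell$ be the affine matrix
function such that $g-\ell$ and $\partial(g-\ell)$ have mean zero on $B$.
By the Poincar\'e inequality, for $b\in\{n,q\}$,
\[
\|g-\ell\|_{W^{1,b}(B)}\le C\|\omega-\bar\omega\|_{L^b(B)} .
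\]
Let $\mathcal C$ be the bilinear map given by the Christoffel symbols of
$\ell$ at $0$, let $\bar a=\langle a\rangle_B$, and put
\[
\Psi(y)=\ell(0)^{-\frac12}y
-\frac12\,\mathcal C\big(\ell(0)^{-\frac12}y,\ell(0)^{-\frac12}y\big),
\qquad U(y)=\exp\Big(-\sum_l\bar a_ly^l\Big).
\]
The map $\Psi$ is within $C\varepsilon_1$ of the identity in $C^2(B_8)$.
For small $\varepsilon_1$ it is thus an oriented embedding of $B_8$ in
$B$, and $\Psi(B_4)$ contains the closure of $B_3$. The metric
$\Psi^*\ell$ is a polynomial in $y$, whose terms of degree $j$ are
$O(|\bar\omega|^j)$. By the choice of $\Psi$, its constant term is $\Id$
and its linear term is zero. Hence $\Psi^*\ell=\Id+O(|\bar\omega|^2)$ in
$C^1(B_8)$. Similarly,
\[
U^{-1}aU+U^{-1}dU=U^{-1}(a-\bar a)U+O(|\bar\omega|^2).
\]
We change the trivialization by $U$ and then the coordinates by $\Psi$.
In the new chart, $G$ is given on $B_8$ by data $\tilde u$ such that
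\[
\|\chi\tilde u\|_X\le C\varepsilon_1,\qquad
\|\chi\tilde u\|_b\le C\big(\|\omega-\bar\omega\|_{L^b(B)}
+|\bar\omega|^2\big).
\]
We apply Proposition \ref{locality}, and Theorem \ref{model} to
$\chi\tilde u$ and $0$. The choice $b=q$ gives (\ref{local-2}). The
choice $b=n$ gives (\ref{local-1}), because
$|\bar\omega|^{2n}\le C\int_B|\omega|^d$.
\end{proof}

An atlas is \emph{adapted} to an admissible pair if it is finite, if its
charts extend beyond their closures, and if
$\|h\|_{C^0}+\|\omega\|_{L^d}\le\varepsilon_1/2$ on each chart. Such an
atlas exists: we take small charts with $h=0$ at the center.

For a smooth pair $G$, let $\I(G)$ denote the right hand side of
(\ref{smooth}). We now compare the supertrace of a rough pair with the
form $\I$ of a nearby smooth pair. Let $\|\cdot\|_*$ be the norm of the
dual of $C^1(\M)$, let
\[
|G|_1=\|g\|_{W^{1,n}}+\|A\|_{L^n},\qquad
|G|_2=\|g\|_{W^{2,n}}+\|A\|_{W^{1,n}},
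\]
and let
\[
E_r(G,G')=1+|G'|_2+r^{-1}|G-G'|_1+r^{-2}\|g-g'\|_{L^n} .
\]

\begin{theorem}\label{approx}
Every admissible pair $G_*$ has a neighborhood $\mathcal U$ for which
there are $C,t_0>0$ with the following property. If $G,G'\in\mathcal U$,
$G'$ is smooth and $0<t\le t_0$, then
\[
\|S_t(G)-\I(G')\|_*\le C\sqrt t\;E_{\sqrt t}(G,G')^n .
\]
\end{theorem}

\begin{proof}
We fix an atlas adapted to $G_*$ and a subordinate partition of unity. In
each chart, we multiply it by a lattice partition of unity of mesh
proportional to $r$. For $r\le r_0$, this gives a partition of unity
$(\eta_k)_{1\le k\le k_0}$ such that $\eta_k$ is supported in a ball
$B(x_k,r)$ of one of the charts and $\sum_k|d\eta_k|\le C/r$. The balls
$B^k=B(x_k,10r)$ lie in their charts and have bounded overlap. The
constants do not depend on $r$. We take for $\mathcal U$ the ball around
$G_*$ of a small radius $\delta$, which is chosen after the atlas.

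\step{First step}

We treat the smooth pair, and write $\D=\D_{G'}$. For small $\delta$,
$G'$ satisfies (\ref{small}) on every $B^k$. Let $f$ be band-limited and
$\phi\in C^1(\M)$. We apply (\ref{local-1}) to $\mathbf c(\eta_kd\phi)$,
use the Poincar\'e inequality on $B^k$, and sum over $k$. This gives
\[
|\Str(\mathbf c(d\phi)f(r\D))|\le N(f)\,\|\phi\|_{C^1}(1+|G'|_2)^n,
\qquad r\le r_0 .
\]
By Proposition \ref{dyadic}, the same bound holds for every fixed
Schwartz function and $r\le r_0^2$, with a constant in place of $N(f)$.
If $\D\psi=\lambda\psi$, then
$\langle\Gamma[\D,\phi]\psi,\psi\rangle_{L^2}
=-2\lambda\langle\Gamma\phi\psi,\psi\rangle_{L^2}$. Hence
\[
\frac d{dr}\Str(\phi f(r\D))=-\frac12\Str(\mathbf c(d\phi)f'(r\D)).
\]
We take $f(\lambda)=e^{-\lambda^2/2}$ and integrate from $0$ to
$\sqrt t$. The limit at $r=0$ is given by (\ref{smooth}), and we obtain
\begin{equation}\label{smooth-rate}
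\|S_t(G')-\I(G')\|_*\le C\sqrt t\,(1+|G'|_2)^n,\qquad t\le r_0^4 .
\end{equation}

\step{Second step}

Let again $f$ be band-limited and $r\le r_0$. We go from $G'$ to $G$
through the admissible pairs
\[
G^j=G'+(\eta_1+\dots+\eta_j)(G-G'),\qquad0\le j\le k_0 .
\]
In every chart,
\begin{equation}\label{interpolants}
|g^j-g'|\le|g-g'|,\qquad
|\omega^j-\omega'|\le|\omega-\omega'|+Cr^{-1}|g-g'| .
\end{equation}
The norm of $r^{-1}(g-g')$ in $L^d(B^k)$ is at most $C\delta$. So, for
$\delta$ small independently of $r$, every $G^j$ satisfies (\ref{small})
on every $B^k$.

Consider $\Delta_k=\sigma_{f,r}(G^k)-\sigma_{f,r}(G^{k-1})$. The two
pairs coincide outside $B(x_k,r)$, so $\Delta_k$ vanishes outside
$B(x_k,3r)$ by Proposition \ref{locality}. By (\ref{mckean}), its
integral is zero. Therefore
\[
\int_\M\phi\,\Delta_k=\int_{B(x_k,3r)}(\phi-\phi(x_k))\,\Delta_k .
\]
On this ball, $|\phi-\phi(x_k)|\le Cr\|\phi\|_{C^1}$. We apply
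(\ref{local-1}) to $G^k$ and to $G^{k-1}$. By the Poincar\'e inequality,
\[
\|\omega^j-\langle\omega^j\rangle_{B^k}\|_{L^n(B^k)}
\le2\|\omega^j-\omega'\|_{L^n(B^k)}+Cr\|\partial\omega'\|_{L^n(B^k)} .
\]
With (\ref{interpolants}) and the bound $|g-g'|^d\le C|g-g'|^n$, we find
that $|\int_\M\phi\,\Delta_k|$ is at most
\[
N(f)\,r\,\|\phi\|_{C^1}\int_{B^k}\Big(|\partial\omega'|^n
+\frac{|\omega-\omega'|^n}{r^n}+\frac{|g-g'|^n}{r^{2n}}
+|\omega|^d+|\omega'|^d\Big).
\]
We sum over $k$. The integrals of the last two terms are bounded on
$\mathcal U$, so
\begin{equation}\label{swap}
\|\sigma_{f,r}(G)-\sigma_{f,r}(G')\|_*\le N(f)\,r\,E_r(G,G')^n .
\end{equation}

\step{Final step}

Let $r=\sqrt t\le r_0^2$. We decompose $e^{-\lambda^2/2}$ by Proposition
\ref{dyadic} and apply (\ref{swap}) to $f_j$ at the scale
$2^jr\le r_0$. Since $1\le E_{2^jr}\le E_r$,
\[
\|S_t(G)-S_t(G')\|_*\le Cr+\sum_j2^jN(f_j)\,r\,E_r(G,G')^n
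\le Cr\,E_r(G,G')^n .
\]
Together with (\ref{smooth-rate}), this proves the theorem.
\end{proof}

\section{The local index theorem for rough metrics and connections}

If $g\in C^0\cap W^{2,p}$ and $A\in W^{1,p}$ with $p\ge n$, then
$\omega\in W^{1,p}\subset L^{2p}$. The pair is therefore admissible, its
curvatures are in $L^p$, and the right hand side of (\ref{smooth})
defines a form $\I(G)\in L^{p/n}$.

\begin{theorem}\label{strong}
Let $d=2n\ge4$ and $n\le p<\infty$. If $g\in C^0\cap W^{2,p}$ and
$A\in W^{1,p}$, then
\[
\lim_{t\to0}\Str p_t(x,x)\,dx=\I(G)\quad\text{in }L^{p/n}(\M).
\]
If $p>n$, the heat kernel is continuous and the convergence also holds
almost everywhere.
\end{theorem}

\begin{proof}
We work on a compact subset of a chart of an adapted atlas, and put
$w=|\partial\omega|+|\omega|^2\in L^p$. We first identify the limit at
almost every point, and then dominate the supertrace.

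\step{First step}

We use the differentiability theorem of Calder\'on and Zygmund (Theorem
3.4.2 in \cite{Zi}): at almost every $x_0$, a function of class $W^{k,p}$
differs from its formal Taylor polynomial of degree $k$ by $o(r^k)$ in
$L^p$ mean on $B(x_0,r)$. We apply it to $g$, $A$ and their derivatives.
For almost every $x_0$, we get a smooth pair $G'$ on $\M$ such that
$\I(G')(x_0)=\I(G)(x_0)$ and
\begin{align*}
\langle|\partial^k(g-g')|^p\rangle_{B(x_0,r)}^{1/p}&=o(r^{2-k}),
\qquad k=0,1,2,\\
\langle|\partial^k(A-A')|^p\rangle_{B(x_0,r)}^{1/p}&=o(r^{1-k}),
\qquad k=0,1 .
\end{align*}
These relations are preserved by smooth changes of charts. Let $u$ and
$u'$ be the data of $G$ and $G'$ in normal coordinates and radial
trivialization of $G'$ at $x_0$. Then $h'=O(|x|^2)$ and $a'=O(|x|)$.
Consequently, in $W^{2,p}\times W^{1,p}$,
\begin{equation}\label{blowup}
\chi(u')^r=O(r^2),\qquad\chi u^r-\chi(u')^r=o(r^2).
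\end{equation}
Moreover $\|\chi u^r\|_X\to0$, since $h$ is continuous, $h(0)=0$ and
$\omega\in L^d$. By Proposition \ref{locality} and the first part of
Theorem \ref{model}, for band-limited $f$ and small $r$,
\[
\int_{B(x_0,r)}|\sigma_{f,r}(G)-\sigma_{f,r}(G')|\le N(f)\,r^d\epsilon(r),
\]
where $\epsilon(r)$ does not depend on $f$ and tends to $0$. With
$r=\sqrt t$, Proposition \ref{dyadic} gives
\[
\langle|S_t(G)-S_t(G')|\rangle_{B(x_0,r)}
\le Cr+\sum_{2^j\le r^{-1/2}}2^{jd}N(f_j)\,\epsilon(2^jr)
\longrightarrow0 .
\]
We apply (\ref{smooth}) to $G'$. If $x_0$ is also a Lebesgue point of
$\I(G)$, we conclude that
\begin{equation}\label{means}
e_t(x_0):=\langle|S_t(G)-\I(G)|\rangle_{B(x_0,\sqrt t)}\longrightarrow0 .
\end{equation}

\step{Second step}

Let $p=n$. By (\ref{local-1}), the Poincar\'e inequality and Proposition
\ref{dyadic}, for small $r=\sqrt t$,
\[
e_t(x)\le C+\langle|\I(G)|\rangle_{B(x,r)}
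+\sum_{2^j\le r^{-1/2}}2^{jd}N(f_j)\,
\langle w^n\rangle_{B(x,10\cdot2^jr)} .
\]
The means over balls of a fixed integrable function are averages of its
translates, so they form a uniformly integrable family. Since
$\sum_j2^{jd}N(f_j)<\infty$, the family $(e_t)$ is uniformly integrable.
By (\ref{means}) and Vitali's theorem, $e_t\to0$ in $L^1$ on compact
subsets of the chart. By Fubini's theorem, so does $S_t(G)-\I(G)$.

\step{Final step}

Let $p>n$. We choose $b$ with $n<b<\min(p,d)$ and put
$q=\frac{bd}{d-b}>d$. Then $G$ is $q$-regular, and (\ref{blowup}) holds
for the norm $\|\cdot\|_q$. The second part of Theorem \ref{model} gives
\[
|\sigma_{f,r}(G)(x_0)-\sigma_{f,r}(G')(x_0)|\le N(f)\,\epsilon(r).
\]
Summing as in the first step, we get $S_t(G)(x_0)\to\I(G)(x_0)$ for
almost every $x_0$.

Let $\mathcal M$ be the Hardy-Littlewood maximal operator, $w$ being
extended by zero outside the chart. By (\ref{local-2}) and the
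Sobolev-Poincar\'e inequality,
$|\sigma_{f,r}(G)|\le N(f)\,\mathcal M(w^b)^{n/b}$ for band-limited $f$
and small $r$. By Proposition \ref{dyadic}, for small $t$,
\[
|S_t(G)|\le C+C\,\mathcal M(w^b)^{n/b} .
\]
Since $p>b$, the right hand side is in $L^{p/n}$, and we conclude by
dominated convergence.
\end{proof}

We now go below two derivatives of the metric. The curvature is then only
a distribution, and the right hand side of (\ref{smooth}) has to be
defined by continuity.

\begin{theorem}\label{weak}
Let $d=2n\ge4$. Let $\mathcal G$ be the set of admissible pairs such that
\[
g\in W^{2-\frac1n,n},\qquad A\in W^{1-\frac1n,n},
\]
with the topology given by these norms and by the norm of admissible
pairs. The map $\I$, defined on smooth pairs, has a unique continuous
extension $\I:\mathcal G\to C^1(\M)^*$. For every $G\in\mathcal G$,
\[
\lim_{t\to0}\|\Str p_t(x,x)\,dx-\I(G)\|_*=0,\qquad
\langle\I(G),1\rangle=\mathbf{ind}(\D_G).
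\]
If $g\in C^{1,s}$ and $A\in C^{0,s}$ with $1-\frac2d<s\le1$, then
$G\in\mathcal G$ and
\[
\|\Str p_t(x,x)\,dx-\I(G)\|_*=O\big(t^{\frac12-\frac d4(1-s)}\big).
\]
\end{theorem}

\begin{proof}
We fix a finite atlas, a subordinate partition of unity $(\chi_\alpha)$,
and an even mollifier $\varrho_r=r^{-d}\varrho(\cdot/r)$ supported in
$B_r$. Let
\[
G_r=\sum_\alpha(\chi_\alpha G)*\varrho_r ,
\]
each convolution being taken componentwise in its chart. The linear maps
$G\mapsto G_r$ are uniformly bounded for the norm of admissible pairs,
and converge strongly to the identity. So, with the notation of Theorem
\ref{approx}, $G$ and $G_r$ are in $\mathcal U$ for all $G$ near $G_*$
and all $r$ below a fixed bound.

Put $w_\alpha=(\partial(\chi_\alpha g),\chi_\alpha A)$ and
\[
\mu_G(r)=\sum_\alpha\sup_{|y|\le r}\|w_\alpha(\cdot+y)-w_\alpha\|_{L^n} .
\]
The relations $\int\varrho=1$, $\int y\varrho=0$ and
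$\int\partial\varrho=0$ give
\[
|G-G_r|_1\le C\mu_G(r),\quad\|g-g_r\|_{L^n}\le Cr\mu_G(r),\quad
|G_r|_2\le C|G|_1+C\frac{\mu_G(r)}r .
\]
By Theorem \ref{approx} and the monotonicity of $\mu_G$, for
$\frac r2\le\sqrt t\le r$,
\begin{equation}\label{one-scale}
\|S_t(G)-\I(G_r)\|_*\le Cr\Big(1+\frac{\mu_G(r)}r\Big)^n
\le C\int_r^{2r}\Big(1+\frac{\mu_G(\tau)}\tau\Big)^nd\tau .
\end{equation}
This bounds the oscillation of $S_t(G)$ for $\frac r2\le\sqrt t\le r$. We
add these bounds over the scales $2^{-k}r$ and obtain
\begin{equation}\label{cauchy}
\|S_t(G)-S_{t'}(G)\|_*\le
C\int_0^{2\sqrt t}\Big(1+\frac{\mu_G(\tau)}\tau\Big)^nd\tau,
\qquad0<t'\le t .
\end{equation}
By the description of fractional Sobolev spaces by moduli of continuity
(Section 2.5.12 in \cite{Tr}),
\begin{equation}\label{besov}
\int_0^1\Big(\frac{\mu_G(\tau)}\tau\Big)^nd\tau
=\int_0^1\Big(\frac{\mu_G(\tau)}{\tau^{1-1/n}}\Big)^n\frac{d\tau}\tau
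\le C\sum_\alpha\|w_\alpha\|^n_{W^{1-1/n,n}} .
\end{equation}
Therefore $S_t(G)$ converges in $C^1(\M)^*$ for every $G\in\mathcal G$.
We call the limit $\I(G)$. For smooth pairs this agrees with the previous
definition, by (\ref{smooth}). The value of $\langle\I(G),1\rangle$ is
given by (\ref{mckean}). From (\ref{one-scale}) and (\ref{cauchy}),
\begin{equation}\label{rate}
\|S_{r^2}(G)-\I(G)\|_*+\|\I(G_r)-\I(G)\|_*
\le C\int_0^{2r}\Big(1+\frac{\mu_G(\tau)}\tau\Big)^nd\tau,
\end{equation}
with $C$ locally uniform in $G$. In the H\"older case
$\mu_G(\tau)\le C\tau^s$, and the integral is $O(r^{1-n(1-s)})$. This is
the stated rate.

Let finally $G^{(k)}\to G$ in $\mathcal G$. Since
$\mu_{G^{(k)}}\le\mu_G+\mu_{G^{(k)}-G}$, the estimates (\ref{besov}) and
(\ref{rate}) show that
\[
\lim_{r\to0}\limsup_{k\to\infty}\|\I(G^{(k)}_r)-\I(G^{(k)})\|_*=0 .
\]
For fixed $r$, $G_r^{(k)}\to G_r$ in $C^\infty$. Hence
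$\I(G^{(k)})\to\I(G)$. The extension is unique because smooth pairs are
dense in $\mathcal G$.
\end{proof}

We do not know whether the almost everywhere convergence in Theorem
\ref{strong} persists for $p=n$. Admissibility is our standing assumption
for the definition of the heat semigroup, and we make no claim about its
necessity.

\section{Optimality of the exponents}

We consider two families of pairs. In the \emph{connection case}, $g$ is
a fixed smooth metric and $A$ varies. In the \emph{metric case}, $d$ is a
multiple of $4$, $A$ is fixed and smooth, and $g$ varies. The metric case
contains the untwisted operator of \cite{Bau}. For a function space
$\mathcal X$, let $\mathcal G(\mathcal X)$ be the set of pairs of the
family that are limits of smooth ones for the norm
$\|g\|_{C^0}+\|\partial g\|_{\mathcal X}+\|A\|_{\mathcal X}$, computed in
a finite atlas. It is an open subset of an affine Banach space, so its
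residual subsets are dense.

\begin{theorem}\label{sharp}
In both cases the following holds.
\begin{enumerate}
\item Let $\phi$ be a nonconstant smooth real function on $\M$. For $G$
in a residual subset of $\mathcal G(C^{0,1-\frac2d})$,
\[
\limsup_{t\to0}\Big|\int_\M\phi(x)\,\Str p_t(x,x)\,dx\Big|=\infty .
\]
\item Let $1\le p<\frac d2$ and $0<s<1$. For $G$ in a residual subset of
$\mathcal G(C^{0,s}\cap W^{1,p})$,
\[
\limsup_{t\to0}\int_\M|\Str p_t(x,x)|\,dx=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For a $d$-form $\sigma$, let $\mathcal N(\sigma)$ be $|\int\phi\,\sigma|$
in the first part and $\|\sigma\|_{L^1}$ in the second. By Proposition
\ref{selfadjoint}, the sets
\[
\Big\{G:\ \sup_{0<t\le1}\mathcal N(S_t(G))\le K\Big\},\qquad K\in\mathbb N,
\]
are closed, and their union is the set where the upper limit is finite.
By (\ref{smooth}), a smooth pair in such a set satisfies
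$\mathcal N(\I(G))\le K$. It is thus enough to prove that
$\mathcal N(\I(\cdot))$ is unbounded on the smooth pairs of every
neighborhood of a given smooth pair. We construct oscillating
perturbations in a first step, and then treat the two parts in turn.

\step{First step}

We have $\I(G)=P(\mathcal R,\dots,\mathcal R)$, where
$\mathcal R=\Omega\oplus F$ and $P$ is a real invariant symmetric
$n$-linear form on $\mathfrak{gl}_d(\R)\oplus\mathfrak u(m)$. Let
$k_j,v_j\in\mathbb Z^d$, $1\le j\le n$. We identify these vectors with
constant one-forms. Put $W_1=\sin$, $W_j=-\cos$ for $j\ge2$, and
\[
\theta_j=W_j'(k_j\cdot y)\,v_j .
\]
In the connection case, we set
\[
E_j=i\,\Id\in\mathfrak u(m),\qquad\Theta=\sum_j\theta_jE_j,\qquad
U_\lambda(x)=(0,\Theta(\lambda x)).
\]
In the metric case, we set $H=2\sum_jW_j(k_j\cdot y)\,v_jv_j^T$ and
\[
E_j=v_jk_j^T-k_jv_j^T,\qquad\Theta=\frac12dH+\sum_j\theta_jE_j,\qquad
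U_\lambda(x)=(\lambda^{-1}H(\lambda x),0).
\]
Here $\Theta(\lambda x)$ means that the coefficients are evaluated at
$\lambda x$. In the metric case,
$\Theta_{il}=\frac12\sum_k(\partial_kH_{il}+\partial_lH_{ik}
-\partial_iH_{lk})dy^k$ is the linearized Christoffel form of $H$. For a
constant positive matrix $g$, let $\Theta_g$ be $g^{-1}\Theta$ in the
metric case and $\Theta$ in the connection case.

Let $G$ be smooth, let $\zeta\ge0$ be a nonzero smooth function with
compact support in a chart, and let $0<\delta\le1$. For large $\lambda$,
replacing $G$ by $G+\delta\zeta U_\lambda$ changes the connection of
$T\M\oplus\mathcal E$ by a one-form $\theta$ such that
\begin{equation}\label{theta}
\theta=\delta\zeta\,\Theta_{g(x)}(\lambda x)+O(\delta/\lambda),\qquad
d\theta=\delta\lambda\zeta\,(d\Theta_{g(x)})(\lambda x)+O(\delta).
\end{equation}
The constants depend on $G$ and $\zeta$.

Let $\Pi=P(E_1,\dots,E_n)$. Since $\theta_j\wedge d\theta_j=0$ and
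$d\theta_j\wedge d\theta_j=0$,
\begin{equation}\label{top}
P(d\Theta,\dots,d\Theta)=n!\,\Pi\,\prod_jW_j''(k_j\cdot y)\;
k_1\wedge v_1\wedge\dots\wedge k_n\wedge v_n .
\end{equation}
For the same reason, $P(\Theta,d\Theta,\dots,d\Theta)$ differs from
$n!\,\Pi\,\theta_1\wedge d\theta_2\wedge\dots\wedge d\theta_n$ by the
differential of a periodic form. Let $\tau_g$ be the mean of
$P(\Theta_g,d\Theta_g,\dots,d\Theta_g)$ over a period. It is a constant
$(d-1)$-form, which is continuous in $g$, and
\begin{equation}\label{mean}
\tau_{\Id}=n!\,\Pi\,\Big\langle\prod_j\cos(k_j\cdot y)\Big\rangle\;
v_1\wedge k_2\wedge v_2\wedge\dots\wedge k_n\wedge v_n .
\end{equation}

Consider the linear space $\mathcal V$ of real families $(k_j,v_j)$ with
$\sum_jk_j=0$. We claim that the polynomial $\Pi$ is not identically zero
on $\mathcal V$. In the connection case it is a nonzero constant. In the
metric case, take $v_j=\xi_1$ and $k_j=c_j\xi_2$, with $c_j\ne0$ and
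$\sum_jc_j=0$. Then $\Pi$ is a nonzero multiple of the coefficient of
$x^n$ in $\frac{x/2}{\sin(x/2)}$, and this coefficient is positive
because $n$ is even.

The exterior product in (\ref{mean}) is also a nonzero polynomial on
$\mathcal V$. So there is an integer point of $\mathcal V$ where neither
polynomial vanishes. At this point the mean of the product of cosines is
at least $2^{-n}$, and $\tau_{\Id}\ne0$. We use this choice of vectors
for the first part. For the second part we drop the condition
$\sum_jk_j=0$, and choose in the same way integer vectors for which
(\ref{top}) is not identically zero.

\step{Second step}

Let $s=1-\frac1n$ and $\delta=\varepsilon\lambda^{-s}$, so that
$\delta^n\lambda^{n-1}=\varepsilon^n$. By the Chern-Weil transgression
formula,
\[
\I(G+\delta\zeta U_\lambda)-\I(G)=dT_\lambda,\qquad
T_\lambda=n\int_0^1P(\theta,\mathcal R_b,\dots,\mathcal R_b)\,db,
\]
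where $\mathcal R_b=b\,d\theta+O(1)$ is the curvature of the connection
changed by $b\theta$. From (\ref{theta}),
\[
T_\lambda=\varepsilon^n\zeta^n
P(\Theta_{g(x)},d\Theta_{g(x)},\dots,d\Theta_{g(x)})(\lambda x)
+O(\lambda^{-1/n}).
\]
By Stokes' theorem and the Riemann-Lebesgue lemma,
\begin{equation}\label{increment}
\lim_{\lambda\to\infty}\int_\M\phi\,
\big(\I(G+\delta\zeta U_\lambda)-\I(G)\big)
=-\varepsilon^n\int\zeta^n\,d\phi\wedge\tau_{g(x)} .
\end{equation}
We center the chart at a point where $d\phi\ne0$, with $g(0)=\Id$, and
rotate it so that $d\phi(0)\wedge\tau_{\Id}\ne0$. We fix $\zeta$ with a
small support around $0$. Then the right hand side of (\ref{increment})
has a fixed sign and a modulus at least $c\,\varepsilon^n$, with $c>0$,
for all smooth pairs whose metric is in some $C^0$ neighborhood of $g$.

This perturbation can be repeated without accumulation of the H\"older
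norm. Let $z_\lambda$ be the change of $\omega$ produced by
$\delta\zeta U_\lambda$. We have $|z_\lambda|\le C\varepsilon\lambda^{-s}$
and $|\partial z_\lambda|\le C\varepsilon\lambda^{1-s}$, so its H\"older
seminorm satisfies $[z_\lambda]_s\le C_0\varepsilon$, where $C_0$ does
not depend on $G$. For every smooth compactly supported $z$,
\begin{equation}\label{holder}
\limsup_{\lambda\to\infty}\,[z+z_\lambda]_s\le\max([z]_s,C_0\varepsilon).
\end{equation}
Indeed, the H\"older quotients of $z$ at distances less than
$\lambda^{-1/2}$ tend to $0$, and so do those of $z_\lambda$ at larger
distances. We now add $K$ perturbations in succession, each frequency
being chosen large after the previous ones. By (\ref{holder}), we can
keep the total change of $\omega$ below $2C_0\varepsilon$ in H\"older
seminorm, while the changes of $g$ and $\omega$ are as small as we wish
in $C^0$. By (\ref{increment}), $\int\phi\,\I$ changes by at least
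$Kc\,\varepsilon^n/2$. Since $\varepsilon$ and $K$ are arbitrary, the
first part is proved.

\step{Final step}

For the second part, take a chart with $g(0)=\Id$, a small $\rho>0$, and
\[
\zeta(x)=\chi(x/\rho),\qquad M=\varepsilon\rho^{-d/p},\qquad
\delta=M/\lambda .
\]
Let $\lambda\to\infty$ with $\rho$ fixed. The change of $g$ tends to $0$
in $C^0$, the change of $\omega$ tends to $0$ in $C^{0,s}$, and the upper
limit of its norm in $W^{1,p}$ is at most $CM\rho^{d/p}=C\varepsilon$. By
(\ref{theta}), the new curvature is
$\mathcal R+M\zeta\,(d\Theta_{g(x)})(\lambda x)+O(\lambda^{-1})$. Since
(\ref{top}) is not identically zero, there are $c,C>0$ such that for all
small $\rho$,
\[
\liminf_{\lambda\to\infty}\|\I(G+\delta\zeta U_\lambda)\|_{L^1}
\ge(cM^n-CM^{n-1})\rho^d .
\]
When $\rho\to0$, both $M$ and $M^n\rho^d=\varepsilon^n\rho^{d(1-n/p)}$
tend to infinity, because $p<n$. This proves the second part.
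\end{proof}

The space $C^{0,1-\frac2d}$ is contained in $W^{s,p}$ for every
$s<1-\frac2d$ and every $p$. The first part therefore also shows that the
order of differentiability in the Sobolev spaces of Theorem \ref{weak}
cannot be lowered.

\end{document}
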